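# Explicit Linear-Time Codes Achieve the Secrecy Capacity of Compound, Arbitrarily Varying, and Type II Wiretap Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite wiretap channels in which the main channel and the eavesdropper's channel may each be compound or arbitrarily varying, and the eavesdropper may also read any prescribed fraction of the codeword. For every rate below the secrecy capacity, we construct explicit codes with linear-time encoding and decoding. Their maximal error probability and semantic leakage are exponentially small in the blocklength. The codes need no shared randomness, symmetry, degradedness, or best channel for the eavesdropper. Earlier explicit codes reached single-letter rates, which can vanish when the capacity is positive, and left arbitrarily varying main channels open. Our codes attain the single-letter rates even against an eavesdropper who chooses positions and channel states adaptively.

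## I. Introduction

For a wiretap channel with known statistics [2], [3], efficient codes can be obtained from polarization [4] or invertible extractors [5], [6]. Uncertain statistics are described by compound [7], [8], arbitrarily varying [9]–[11], and type II [12], [13] models. Most coding theorems for these models use unstructured random codebooks.

The work closest to ours is that of Chou [1], who combined polar codes with universal hashing to achieve single-letter rates in all three models. His codes have binary inputs and provide strong secrecy for uniform messages. They require the type II budget to hold in every encoding block, and they handle an arbitrarily varying eavesdropper when she has a best channel. He posed arbitrarily varying main channels as an open problem.

Hänggi, Méndez Veiga, and Wang [14] later proved semantic security of extractor-based codes against arbitrarily varying eavesdroppers with strongly symmetric channels. For erasure models, Lin et al. [15], [16] gave explicit schemes with optimal rate against non-adaptive readers and smaller rate against adaptive ones. Boche, Cai, Chen, and Geitz [17] showed non-constructively that semantic security costs no rate on arbitrarily varying wiretap channels.

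We improve the main theorems of [1] in four ways.

1. We achieve the secrecy capacity itself, over all finite alphabets.
2. We allow an arbitrarily varying main channel, remove the best-channel assumption, and impose the type II budget only on the whole codeword.
3. We obtain linear running time and semantic security, with error and leakage $2^{-\Omega(N)}$.
4. We achieve the single-letter rates against adaptive eavesdroppers.

Our codes are concatenated. The difficulty is that an eavesdropper can read some inner blocks completely, so her uncertainty is spread unevenly. We regroup the blocks with an interleaver whose seed is computed from the blocks themselves. This turns her knowledge into knowledge of a few outer symbols, which a linear mask then makes useless.

Several ideas are borrowed. Permuting the states and sending a seed in a short prefix are due to Ahlswede [18]; Guruswami and Smith [19] used pseudorandom permutations for efficient coding against additive errors. Taking a seed from the source is due to Gabizon, Raz, and Shaltiel [20]; see also [16], [21]. The mask adapts the secret sharing of Cramer et al. [22] and the hashing of Ishai et al. [23]. We handle adaptivity by lower-bounding the probability of each transcript, as in Patarin's method [24].

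Sections III and IV give the model and results. Section V describes the code, and Sections VI and VII analyze it. Section VIII discusses limitations.

## II. Notation

Logarithms are binary, and $[n]\triangleq\{1,\dots,n\}$. We write $H_b$ for binary entropy, $H_\infty$ for min-entropy, and $\mathbb D$ for relative entropy. The type of a sequence is its empirical distribution. Time is measured on a random-access machine with $\Theta(\log N)$-bit words. Implicit constants may depend on the channel model and the target rate. We use the Chernoff, Hoeffding, Azuma, and McDiarmid inequalities in their standard forms.

## III. Model and Known Results

All alphabets are finite. The main channels are $W_t:\mathcal X\to\mathcal Y$, $t\in\mathfrak T$, and the eavesdropper's channels are $V_s:\mathcal X\to\mathcal Z$, $s\in\mathfrak S$. Given the inputs and states, different channel uses are independent.

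Let $\mathcal Q$ and $\mathcal P$ be nonempty closed sets of distributions on $\mathfrak T$ and $\mathfrak S$. A state sequence is *admissible* if its type lies in the corresponding set. We assume that each point of either set is a limit, as $N\to\infty$, of admissible types of length $N$. This covers the following models.

- A *compound* channel corresponds to the set of point masses.
- An *arbitrarily varying* channel corresponds to the whole simplex.
- A *type II* eavesdropper has an extra state, which reveals the input and may be used in any $\alpha N$ or fewer positions.

We call $\mathcal Q$ *unconstrained* if it is a union of faces of the simplex, as in the first two cases.

The main state sequence does not depend on the encoder's randomness. An *oblivious* eavesdropper fixes an admissible state sequence and sees the outputs. An *adaptive* eavesdropper visits every position once, in any order, and chooses each position and its state from the outputs seen so far. Her state sequence must be admissible for all outputs. Both eavesdroppers know the code and have unlimited computing power.

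**Definition 1.** The secrecy capacity $C_s$ is the supremum of the rates of sequences of codes, with stochastic encoders and arbitrary complexity, such that for a uniform message $M$
$$\mathbb P[\widehat M\ne M]\to0,\qquad \tfrac1N I(M;\mathrm{View})\to0,$$
uniformly over admissible main states and oblivious eavesdroppers. For adaptive eavesdroppers we write $C_s^{\rm ad}$.

**Definition 2.** A rate $R>0$ is *efficiently achievable* if a deterministic polynomial-time algorithm constructs, for every large $N$, a code of length $N$ with at least $RN$ message bits and these properties:

- Encoding, which uses private fair coins, and decoding take time $O(N)$.
- The error probability is $2^{-\Omega(N)}$, uniformly over messages and admissible main states.
- $I(M;\mathrm{View})\le2^{-\Omega(N)}$, uniformly over message distributions and eavesdroppers.

As usual for concatenated codes, the algorithm may contain finite tables that depend on the model and on $R$, but not on $N$.

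For a pair $(U,X^{1:k_0})$, where the channel acts on $X^{1:k_0}$, define
$$I_Y\triangleq\frac1{k_0}\min_{q\in\mathcal Q}I(U;Y^{1:k_0}(q)),\qquad I_Z\triangleq\frac1{k_0}\max_{p\in\mathcal P}I(U;Z^{1:k_0}\mid S^{1:k_0}).$$
Here the main states are i.i.d. with law $q$, and the eavesdropper's states $S^{1:k_0}$ are i.i.d. with law $p$. For $k_0=1$ and a compound or arbitrarily varying eavesdropper with type II budget $\alpha$, the difference $I_Y-I_Z$ equals
$$\min_{q\in\mathcal Q}I(U;Y(q))-\alpha I(U;X)-(1-\alpha)\max_sI(U;Z(s)),\tag{1}$$
where $s$ ranges over the states other than the extra one. The codes of [1, Theorems 7, 8, 11] achieve rates of the form (1), for a known or compound main channel, under the restrictions listed in Section I.

The main channel is *symmetrizable* if there is a channel $\Xi:\mathcal X\to\mathfrak T$ such that $\sum_t\Xi(t|x')W_t(y|x)$ is symmetric in $(x,x')$ for every $y$. If it is not, there are codes of positive rate whose average error vanishes uniformly over all state sequences [25, Theorem 1].

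We will need only the ability to send one bit.

**Condition (H).** For every $\delta>0$, some two-message stochastic code has maximal error at most $\delta$ under every state sequence whose entries lie in the support of a single $q\in\mathcal Q$.

## IV. Statement of Main Results

**Theorem 1.** Suppose that $\mathcal Q$ is unconstrained, or that the main channel is not symmetrizable. Then every $R\in(0,C_s)$ is efficiently achievable against oblivious eavesdroppers.

In particular, no hypothesis is needed for any combination of compound, arbitrarily varying, and type II uncertainty.

**Theorem 2.** Suppose that the main channel is compound or not symmetrizable. Then every positive rate below
$$\sup_{(U,X)}\Big[\min_{q\in\mathcal Q}I(U;Y(q))-\max_{p\in\mathcal P}\sum_sp(s)I(U;Z(s))\Big]$$
is efficiently achievable against adaptive eavesdroppers. If $\mathcal P$ is the whole simplex, so is every $R\in(0,C_s^{\rm ad})$.

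Theorem 2 includes (1), whose maximum is the optimal rate when both channels are known [13]. Single-letter rates of this form can be suboptimal for compound channels [26]. The following example shows the gain in Theorem 1.

**Example.** Let $X=(X_1,X_2)\in\{0,1\}^2$ and $\alpha=0$. A compound eavesdropper sees $X_s$, where $s\in\{1,2\}$. The receiver sees $(J,X_J)$ for a fresh uniform $J\in\{1,2\}$. Then $I(U;Y)$ is the average of the two quantities $I(U;X_s)$, so (1) is never positive. Now take $k_0=2$, uniform inputs, and $U=X_1^1\oplus X_2^2$. Then $I_Z=0$ and $I_Y=1/8$, so Proposition 1 below gives every rate under $1/8$.

Both theorems follow from one construction. To state its guarantee, consider a pair $(U,X^{1:k})$. A *strategy* is a deterministic adaptive eavesdropper who has no constraint on her states and may stop at any time. Her transcript $\tau$ lists the positions, states, and outputs. For $c:\mathfrak S\to[0,\infty)$, let $c(\tau)$ be the sum of $c$ over the states in $\tau$. The pair *admits the prices* $(c_0,c)$, where $c_0\ge0$, if every strategy satisfies
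$$I(U;\tau)\le c_0k+\mathbb E\,c(\tau).\tag{2}$$

**Proposition 1.** Assume (H), and fix a pair $(U,X^{1:k_0})$. Every positive $R<I_Y-I_E$ is efficiently achievable in each of these cases:

1. The eavesdropper is oblivious and $I_E\triangleq I_Z$.
2. The eavesdropper is adaptive, the pair admits the prices $(c_0,c)$, and $I_E\triangleq c_0+\max_{p\in\mathcal P}\sum_sp(s)c(s)$.

## V. Coding Scheme

### A. Primitives used in the coding scheme

We use two published constructions.

**(F1) Expanders** [27, Section 8]. For every $\lambda>0$ there is a power $d_\lambda$ of $64$ with the following property. For every square $n$ and every multiple $D$ of $d_\lambda$, one can construct in polynomial time permutations $(\phi_i)_{i\in\mathbb Z_D}$ of $[n]$ such that
$$(\Psi f)(v)\triangleq\frac1D\sum_if(\phi_i(v))$$
satisfies $\|\Psi f\|_2\le\lambda\|f\|_2$ whenever $\sum_vf(v)=0$. Take a power of the Margulis–Gabber–Galil graph and repeat its edges. Since $\Psi$ is doubly stochastic, $\Psi^\top$ obeys the same bound.

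**(F2) Linear-time codes** [28]. There are absolute constants $C_0\in\mathbb N$ and $\delta_0>0$ such that, for every large $r$, one can construct in polynomial time a binary linear encoder $G:\{0,1\}^r\to\{0,1\}^{C_0r}$. It uses $O(r)$ XOR gates, and any $\delta_0C_0r$ errors can be corrected in time $O(r)$. All dimensions are obtained by zero padding. Reversing the circuit computes $G^\top$ in time $O(r)$.

**Primitive 1: Syndrome coding.** This is the expander code of [29]. Appendix A verifies the parameters.

**Lemma 1.** Let $1/\gamma\ge4$ be an integer. For large $\ell$, there is an explicit binary matrix $\mathsf H$ with $\ell$ columns and at most $4H_b(2\gamma)\ell$ rows. Multiplication by $\mathsf H$ takes time $O(\ell)$. Every $e$ of weight at most $\gamma^2\ell/2$ can be recovered from $\mathsf He$ in time $O(\ell)$.

**Primitive 2: Masking.** Let $E$ be a power of two dividing $r$, and let $r'\triangleq C_0r/E$. Split the output coordinates of $G$ into $r'$ cells of size $E$. A uniform seed $\omega$ of $r'\log(2E)$ bits selects one coordinate and one bit for each cell. Define the $r\times r'$ matrix $\mathsf J_\omega$ by letting entry $i$ of $\mathsf J_\omega^\top v$ be the selected coordinate of $Gv$ in cell $i$ times the selected bit. By (F2), multiplication by $\mathsf J_\omega$ takes time $O(r)$.

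If $v\ne0$ and $\theta_i$ is the fraction of ones of $Gv$ in cell $i$, then $\sum_i\theta_i\ge\delta_0r'$. Hence, for every $v'$,
$$\mathbb P[\mathsf J_\omega^\top v=v']\le\prod_i(1-\theta_i/2)\le e^{-\delta_0r'/2}.\tag{3}$$

**Primitive 3: Interleaving.** Take $n,D,\lambda$ as in (F1), and view $[n]\times\mathbb Z_D$ as a table with $n$ rows. A vector of shifts $\sigma\in\mathbb Z_D^n$ partitions the table into $n$ ordered *groups*. Group $v$ is
$$\big(\phi_i(v),\ i+\sigma_{\phi_i(v)}\big)_{i\in\mathbb Z_D}.$$
For a function $g$ from the table to $[0,1]$, let $\bar g$ be its overall average and $g_v$ its average on group $v$.

**Lemma 2.** Let $n\ge\lambda^{-2}$. If at most $\lambda n$ shifts are fixed and the others are independent and uniform, then
$$\mathbb P\Big[\frac1n\sum_v|g_v-\bar g|>5\lambda\Big]\le e^{-2\lambda^2n}.$$

*Proof.* See Appendix B. ∎

**Primitive 4: Invertible condensing.** A distribution on $(\{0,1\}^b)^n$ is *$\xi$-fixing* if at most $\xi n$ symbols are constant and the others are independent and uniform.

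**Lemma 3.** Fix $C>0$, $\eta\in(0,1]$, and $0<\xi\le\eta/5$. There are a power $D$ of $64$ and a constant $\mu>0$ such that the following holds for all large $a$. Let $\Pi$ be a family of at most $2^{Ca}$ distributions on $\{0,1\}^a$, and let $b\triangleq\lfloor(\eta-4\xi)aD\rfloor$. For all large squares $n$, there is an explicit map
$$F:(\{0,1\}^a)^{nD}\to(\{0,1\}^b)^n$$
with these properties.

- (a) All fibres of $F$ have the same size. Evaluating $F$ and sampling uniformly from a fibre take time $O(n)$.
- (b) Changing one input block changes at most $2D^2$ output symbols.
- (c) Let $\pi=\bigotimes_j\pi_j$, with $\pi_j\in\Pi$ and $\sum_jH(\pi_j)\ge\eta anD$. Then some mixture $\nu$ of $\xi$-fixing distributions satisfies $\pi[F=w]\ge(1-e^{-\mu n})\nu(w)$ for every $w$.

*Proof.* See Appendix C. ∎

It is essential that $D$ and $\mu$ do not depend on $a$.

**Primitive 5: Inner coding.** We may assume that $p_U$ has full support. An inner code assigns a word in $\mathcal U^{k/k_0}$ to each element of $\{0,1\}^a$. Its encoder passes the letters of that word independently through $p_{X^{1:k_0}|U}$.

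**Lemma 4.** Let $0<\epsilon<I_Y$. For every large multiple $k$ of $k_0$, there is an inner code with $a=\lceil(I_Y-\epsilon)k\rceil$ such that, for a uniform input $B$:

- (a) Its error probability under i.i.d. states with law $q$ is $2^{-\Omega(k)}$, uniformly over $q\in\mathcal Q$.
- (b) $I(B;Z^{1:k}|S^{1:k})\le(I_Z+\epsilon)k$ under i.i.d. states with any law $p\in\mathcal P$.
- (c) If $(U,X^{1:k_0})$ admits given prices $(c_0,c)$, then $(B,X^{1:k})$ admits the prices $(c_0+\epsilon,c)$.

*Proof.* See Appendix D. ∎

### B. Choice of parameters

Fix $R$ as in Proposition 1. By continuity, we may assume that $p_{X^{1:k_0}|U}$ has dyadic probabilities, after increasing $c_0$ slightly. The parameters are chosen in the following order.

1. **Slack.** From now on, $I_Y$ and $I_E$ are computed over the closed $2\epsilon$-neighbourhoods of $\mathcal Q$ and $\mathcal P$ in $\ell_1$. Choose $\epsilon\in(0,1/2)$ so that
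$$(1-\epsilon)^3(I_Y-I_E-4\epsilon)>R.\tag{4}$$

2. **Header code.** Concatenate (F2) with a code from (H) that has dyadic probabilities and error at most $\delta_0/2$. By Hoeffding's inequality, this sends any $\ell$ bits in $C_1\ell$ channel uses with error $2^{-\Omega(\ell)}$, for a constant $C_1$. Put $\epsilon_1\triangleq\epsilon/(8C_1)$ and $C_2\triangleq\log|\mathcal X|$.

3. **Mask.** Choose $E$ so that $\rho\triangleq C_0/(E+C_0)$ satisfies $\rho\le\epsilon$ and $\rho C_2\log(2E)\le\epsilon_1$.

4. **Condenser.** Obtain $D$ and $\mu$ from Lemma 3 with
$$\eta\triangleq1-\frac{I_E+3\epsilon}{I_Y-\epsilon},\qquad \xi\triangleq\min\Big\{\frac{\epsilon\eta}5,\frac{\delta_0\rho}8\Big\},\qquad C\triangleq1+\frac{\log(|\mathfrak S||\mathcal Z|)}{I_Y-\epsilon}.$$

5. **Inner code.** Choose a square multiple $k$ of $k_0$, large enough for every statement below made "for large $k$". None of these involves the parameters chosen later. Apply Lemma 4 to the enlarged sets; then $a\le C_2k$. Let $\Pi$ consist of all posteriors of $B$ given $(s^{1:k},z^{1:k})$, together with their translates under addition in $\{0,1\}^a$. Then $|\Pi|\le2^{Ca}$, and Lemma 3 defines $b\le C_2Dk$.

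6. **Public interleaver.** Put $\zeta\triangleq k^{-7}/4$ and $\lambda_1\triangleq\zeta/(10k\max\{|\mathfrak S|,|\mathfrak T|\})$. Choose a power $D_1\ge d_{\lambda_1}$ of $64$ with $(2\log D_1+C_2)/D_1\le\epsilon_1$.

All these parameters are independent of $N$. For a multiple $n_0$ of $E+C_0$, set
$$n\triangleq D_1n_0^2,\qquad L\triangleq nD,\qquad n_1\triangleq kDn_0^2,\qquad N'\triangleq kL=n_1D_1.$$
Both $n$ and $n_1$ are squares. Take the largest $n_0$ with $(1+\epsilon/2)N'\le N$. Then $N'\ge(1-\epsilon)N$ for large $N$.

Let $r\triangleq(1-\rho)nb$, so that $r'=\rho nb$. Take $\mathsf H$ from Lemma 1 with $\ell=nb$ and $\gamma=k^{-3}$. Its number of rows satisfies
$$\ell_{\mathsf H}\le4H_b(2k^{-3})C_2Dkn=n\cdot O(k^{-2}\log k),\tag{5}$$
with an implicit constant independent of $k$ and $D_1$.

### C. Encoding and decoding

The first $N'$ positions form the *payload*. A uniform seed $\Gamma$ divides it into $L$ blocks of length $k$, as follows.

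- View the payload as an $n_1\times D_1$ table, and apply Primitive 3 with parameter $\lambda_1$ and uniform shifts.
- Rotate each resulting group by a further independent uniform shift.
- Stack the groups, $k$ at a time, into $k\times D_1$ arrays. The columns of these arrays are the blocks.
- Give each array an independent uniform dither in $\{0,1\}^a$. Write $\Theta_j$ for the dither of the array containing block $j$.

**Algorithm 1: Encoding $M\in\{0,1\}^r$.**

1. Draw $\omega$, $\Gamma$, and $R'\in\{0,1\}^{r'}$ independently and uniformly.
2. Set $A\triangleq(M\oplus\mathsf J_\omega R',\,R')$, viewed as $n$ symbols of $b$ bits.
3. Draw $(B_1,\dots,B_L)$ uniformly from $F^{-1}(A)$.
4. Send $B_j\oplus\Theta_j$ in block $j$ with the inner code.
5. Send $(\omega,\Gamma,\mathsf HA)$, padded to $\lceil3\epsilon_1N'\rceil$ bits, with the header code. Fill the remaining positions with a fixed symbol.

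Each of the three header fields has at most $\epsilon_1N'$ bits. This follows from $nb\le C_2N'$ and the choice of $E$, from the choice of $D_1$, and from (5) for large $k$, respectively. The header therefore occupies at most $\epsilon N'/2$ positions.

**Algorithm 2: Decoding.**

1. Decode the header.
2. Decode each block and remove its dither, obtaining $\widehat B_1,\dots,\widehat B_L$.
3. Compute $\widetilde A\triangleq F(\widehat B_1,\dots,\widehat B_L)$. Correct it by applying Lemma 1 to $\mathsf H\widetilde A\oplus\mathsf HA$.
4. Read $R'$ from the corrected word and remove the mask.

**High-level description.** The seed $\Gamma$ makes the states in a typical block nearly i.i.d. The inner code then delivers about $I_Y$ bits per symbol and leaks about $I_E$. After $F$ is applied, the eavesdropper's knowledge amounts to a few symbols of $A$. The mask hides the message from those symbols and the syndrome together. No part of the header has to be secret.

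## VI. Proof of Proposition 1

### A. Distribution of the states in the blocks

Restricting a state sequence to the payload changes its type by at most $2\epsilon$ in $\ell_1$. Payload types therefore lie in the enlarged sets.

**Lemma 5.** Fix a payload state sequence over $\mathfrak T$ or $\mathfrak S$, with type $q$. Let $\mathbf t_j$ be the states in block $j$, and let $f_1,\dots,f_L$ be fixed functions with values in $[0,1]$. Except with probability $2^{-\Omega(N)}$ over $\Gamma$,
$$\frac1L\sum_jf_j(\mathbf t_j,\Theta_j)\le\frac1L\sum_j\mathbb Ef_j(\mathbf T,\Theta)+\zeta,$$
where $\mathbf T\sim q^{\otimes k}$ and $\Theta$ is independent and uniform.

*Proof.* Let $q_v$ be the type of group $v$. Apply Lemma 2 to the indicator of each state. Except with probability $2^{-\Omega(N)}$, the first set of shifts satisfies $n_1^{-1}\sum_v\|q_v-q\|_1\le\zeta/(2k)$. Fix such shifts.

The rotations give $\mathbf t_j$ the law $\bigotimes_vq_v$, where $v$ ranges over the $k$ groups in its array. This law is within $\sum_v\|q_v-q\|_1$ of $q^{\otimes k}$. Hence the expectation of the left side exceeds the average on the right by at most $\zeta/2$. The $n_1/k$ arrays contribute independently, so Hoeffding's inequality completes the proof. ∎

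### B. Reliability

Fix the message and admissible main states. The header states lie in the support of the overall type, which belongs to the original set $\mathcal Q$. Thus the header is decoded correctly except with probability $2^{-\Omega(N)}$.

Condition on $B_1,\dots,B_L$, which are independent of $\Gamma$. Let $f_j(\mathbf t,\theta)$ be the inner error probability for input $B_j\oplus\theta$ and states $\mathbf t$. By Lemma 4(a), $\mathbb Ef_j(\mathbf T,\Theta)\le\zeta$ for large $k$. By Lemma 5, the average block error probability is at most $2\zeta$, outside an exponentially unlikely set of seeds.

Given $\Gamma$, block errors are independent. So at most $4\zeta L=k^{-7}nD$ blocks are wrong, except with probability $2^{-\Omega(N)}$. By Lemma 3(b), $\widetilde A$ and $A$ then differ in at most a fraction $2D^3k^{-7}$ of their bits. For $k\ge4D^3$, this is at most $\gamma^2/2$. Lemma 1 recovers $A$, and hence $M$.

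### C. Entropy remaining in uniform blocks

For a pair $(U,X^{1:k})$ and a transcript $\tau$, the posterior of $(u,x^{1:k})$ is proportional to
$$p(u,x^{1:k})\prod_{(i,s,z)\in\tau}V_s(z|x^i).$$
It depends on $\tau$ but not on the strategy. For independent copies of the pair it factors over the copies, even if the strategy moves back and forth between them.

Let $\pi_\tau$ be the posterior of $U$, and put $d(\tau)\triangleq\mathbb D(\pi_\tau\|p_U)$. Then $\mathbb E\,d(\tau)=I(U;\tau)$.

**Lemma 6.** Suppose $(U,X^{1:k})$ admits the prices $(c_0,c)$, and let $\beta\triangleq\log(1/\min_up_U(u))+k\max_sc(s)$. Run any strategy on $\ell$ independent copies, and let $\tau_j$ be the part of its transcript in copy $j$. For every $x>0$,
$$\mathbb P\Big[\sum_jd(\tau_j)>c_0k\ell+c(\tau)+x\Big]\le\exp\Big(-\frac{x^2}{2k\ell\beta^2}\Big).$$

*Proof.* For a partial transcript $\tau_0$ of one copy, let $\Phi(\tau_0)$ be the maximum of $\mathbb E[d(\tau')-c(\tau')\mid\tau_0]$ over all strategies extending $\tau_0$ to a final transcript $\tau'$. Then $\Phi(\emptyset)\le c_0k$ by (2). Also $\Phi\ge d-c$, because stopping is allowed. The values of $\Phi$ lie in an interval of length $\beta$.

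Given the entire past, the next observation in copy $j$ has the same law as it has given the past of that copy. By the definition of $\Phi$, the sum $\sum_j\Phi(\tau_j)$ is therefore a supermartingale. It has at most $k\ell$ steps, each of size at most $\beta$. Apply Azuma's inequality. ∎

Now fix $\Gamma$. Consider a *reference experiment* in which $B_1,\dots,B_L$ are independent and uniform, and the eavesdropper observes the whole payload with states whose type is in the enlarged set $\mathcal P$. Her posterior is a product $\bigotimes_j\pi_j$ of members of $\Pi$. We claim that
$$\mathbb P\Big[\sum_jH(\pi_j)<\eta aL\Big]\le e^{-\mu'n/k},\tag{6}$$
where $\mu'>0$ is independent of $k$ and $D_1$. In the adaptive case this holds for every $\Gamma$. In the oblivious case it holds, for each state sequence, outside a set of seeds of probability $2^{-\Omega(N)}$.

Put $d_j\triangleq a-H(\pi_j)$. Since $(1-\eta)a\ge(I_E+3\epsilon)k$, the event in (6) implies $\sum_jd_j>(I_E+3\epsilon)kL$.

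*Oblivious case.* Apply Lemma 5 with $f_j(\mathbf s,\theta)=I(B;Z^{1:k}(\mathbf s))/a$. By Lemma 4(b), outside the exceptional seeds and for large $k$,
$$\sum_j\mathbb E\,d_j\le(I_E+\epsilon)kL+\zeta aL\le(I_E+2\epsilon)kL.$$
The $d_j$ are independent and lie in $[0,C_2k]$. Hoeffding's inequality bounds the probability in (6) by $\exp(-2\epsilon^2L/C_2^2)$.

*Adaptive case.* Apply Lemma 6 to the $L$ inner blocks, using the prices of Lemma 4(c) and $x=\epsilon kL$. The dithers do not affect entropies. The constraint on the type gives $c_0kL+c(\tau)\le I_EkL$, and $\beta\le(C_2+\max c)k$. The resulting bound is
$$\exp\Big(-\frac{\epsilon^2L}{2(C_2+\max c)^2k}\Big).$$
This proves (6).

### D. Security analysis

Call $\omega$ *good* if, for every $\mathcal I\subseteq[n]$ with $|\mathcal I|\le\xi n$, the law of $(A_{\mathcal I},\mathsf HA)$ is the same for all messages.

**Lemma 7.** For large $k$, the seed $\omega$ is good except with probability $2^{-\Omega(N)}$.

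*Proof.* Every binary linear functional of $(A_{\mathcal I},\mathsf HA)$ has the form
$$\langle(v,v'),A\rangle=\langle v,M\rangle\oplus\langle\mathsf J_\omega^\top v\oplus v',R'\rangle.$$
Over all $\mathcal I$, the pairs $(v,v')$ that occur form a set independent of $\omega$. Its size is at most $2^{n+\xi nb+\ell_{\mathsf H}}\le2^{2\xi nb}$ for large $k$.

The law of such a functional is independent of the message unless $v\ne0$ and $\mathsf J_\omega^\top v=v'$. By (3), some pair has this property with probability at most
$$2^{2\xi nb}e^{-\delta_0\rho nb/2}\le2^{-\delta_0\rho nb/4}.$$
By Fourier inversion, the laws of all linear functionals determine the joint law. ∎

Give the eavesdropper $(\omega,\Gamma,\mathsf HA)$ before she starts. She can then simulate every position outside the payload. We condition on her private coins, including those used in the simulation. Fix a good $\omega$ and a seed $\Gamma$ for which (6) holds.

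Each syndrome value $y$ now determines a deterministic strategy on the payload. Let $P_y(\tau)$ be the law of its transcript in the reference experiment. There $A=F(B_1,\dots,B_L)$ is uniform, and the blocks given $A$ have the same law as in Algorithm 1. By Bayes' rule, this strategy produces $\tau$, given $A=w$, with probability
$$P_y(\tau|w)=2^{nb}P_y(\tau)\,\pi_\tau[F=w],$$
where $\pi_\tau$ is the reference posterior of all the blocks.

If $H(\pi_\tau)\ge\eta aL$, take $\nu_\tau$ from Lemma 3(c) and define
$$Q_y(\tau,w)\triangleq(1-e^{-\mu n})\,2^{nb}P_y(\tau)\,\nu_\tau(w).$$
Otherwise let $Q_y(\tau,w)\triangleq0$. Then $0\le Q_y(\tau,w)\le P_y(\tau|w)$, and (6) gives
$$2^{-nb}\sum_{w,\tau}\big(P_y(\tau|w)-Q_y(\tau,w)\big)\le e^{-\mu n}+e^{-\mu'n/k}.\tag{7}$$

For the actual code and any message $m$,
$$\mathbb P[y,\tau\mid M=m]\ \ge\ \mathbb E\big[\mathbf 1\{\mathsf HA=y\}\,Q_y(\tau,A)\mid M=m\big]\triangleq Q(y,\tau).$$
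The function $\nu_\tau$ is a linear combination of functions of at most $\xi n$ symbols. Since $\omega$ is good, $Q(y,\tau)$ **does not depend on $m$**.

We may therefore compute its total mass with a uniform message, for which $A$ is uniform. Dropping the indicator from a nonnegative sum and applying (7) for each $y$,
$$\begin{aligned}
\vartheta\triangleq1-\sum_{y,\tau}Q(y,\tau)&=2^{-nb}\sum_{y,w,\tau}\mathbf 1\{\mathsf Hw=y\}\big(P_y(\tau|w)-Q_y(\tau,w)\big)\\
&\le2^{\ell_{\mathsf H}}\big(e^{-\mu n}+e^{-\mu'n/k}\big).
\end{aligned}$$
By (5), $\ell_{\mathsf H}/n=o(1/k)$ as $k\to\infty$. Hence $\vartheta\le2^{-\Omega(N)}$ once $k$ is a large enough constant.

The view can thus be generated by tossing a coin that is independent of $M$ and, with probability $1-\vartheta$, sampling from a distribution that is independent of $M$. It follows that $I(M;\mathrm{View})\le\vartheta r$ for every message distribution. The excluded seeds are independent of $M$ and have probability $2^{-\Omega(N)}$, so they add at most $r2^{-\Omega(N)}$. This proves the leakage bound.

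### E. Secrecy rate and complexity

For large $k$,
$$b\ge(\eta-5\xi)aD\ge(1-\epsilon)(I_Y-I_E-4\epsilon)kD.$$
Since $r\ge(1-\epsilon)nb$ and $nkD\ge(1-\epsilon)N$, inequality (4) gives $r\ge RN$.

The inner code is a finite table. The expanders and linear codes are constructed deterministically in polynomial time. Every step of Algorithms 1 and 2 then takes time $O(N)$, and all random choices use fair coins. This proves Proposition 1. ∎

## VII. Proofs of Theorems 1 and 2

### A. Condition (H)

Take a code with at least two messages and average error at most $\delta/3$. Split its messages into two parts, each containing at least a third of them. Encode a bit by a uniform message from the corresponding part. The maximal error is at most $\delta$ under the same state sequences. Hence (H) holds in each of these cases:

- $\mathcal Q$ is unconstrained and $C_s>0$, since every sequence appearing in (H) is then admissible.
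- The main channel is not symmetrizable, by [25].
- The main channel is compound and $I_Y>0$ for some pair, by Lemma 4(a).

These cover the hypotheses of both theorems whenever the claimed range of rates is nonempty.

### B. Proof of Theorem 1

Let $0<R<R_1<C_s$, and take codes of rate at least $R_1$ as in Definition 1. Apply the definitions of $I_Y$ and $I_Z$ to the pair formed by the uniform message $M$ and its codeword of length $\ell$. We show that $I_Y\ge R_1-o(1)$ and $I_Z=o(1)$ as $\ell\to\infty$.

By our assumption on $\mathcal Q$ and compactness, every $q\in\mathcal Q$ is within $o(1)$ of an admissible type, uniformly in $q$. An i.i.d. sequence with law $q$ can therefore be made admissible by changing $o(\ell)$ entries in expectation.

Couple the outputs $Y$ and $\widetilde Y$ under the original and modified sequences so that they agree wherever the states agree. Fano's inequality, applied to each position, and concavity give $H(\widetilde Y|Y)=o(\ell)$. Reliability gives $I(M;\widetilde Y)\ge\ell R_1-o(\ell)$. Hence
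$$I(M;Y)\ge I(M;\widetilde Y)-H(\widetilde Y|Y)\ge\ell R_1-o(\ell).$$

For the eavesdropper, changing one state changes $I(M;Z^{1:\ell}(\mathbf s))$ by at most $\log|\mathcal Z|$. The same modification gives $I(M;Z^{1:\ell}|S^{1:\ell})=o(\ell)$, uniformly over $p\in\mathcal P$.

Fix one $\ell$ for which $I_Y-I_Z>R$, and apply Proposition 1 with $k_0=\ell$ and $U=M$. ∎

**Remark.** Under (H), this also proves $C_s=\sup_{k_0,U,X^{1:k_0}}(I_Y-I_Z)$. Multi-letter formulas for compound and arbitrarily varying wiretap channels were obtained earlier in [8]–[10].

### C. Proof of Theorem 2

When $k_0=1$, a strategy either stops or chooses a single state. The pair $(U,X)$ therefore admits the prices $c_0=0$ and $c(s)=I(U;Z(s))$. Proposition 1 gives the first assertion.

For the second, let $R<R_1<C_s^{\rm ad}$ and take codes as in Definition 1. The preceding argument gives $I_Y\ge R_1-o(1)$. Since $\mathcal P$ is the whole simplex, every strategy extends to an admissible eavesdropper. Thus $(M,X^{1:\ell})$ admits the prices $(o(1),0)$. Apply Proposition 1 with one sufficiently large $\ell$. ∎

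## VIII. Concluding Remarks

For compound, arbitrarily varying, and type II wiretap channels, explicit linear-time codes with exponentially small semantic leakage achieve the same rates as arbitrary codes under weak secrecy.

Three limitations remain. First, the constant-size tables can be very large, and we give no polynomial bound in the inverse gap to capacity. The result is asymptotic and does not make the codes more practical than those of [1]. Second, Theorem 1 does not cover a symmetrizable main channel on which communication is possible only because the jammer has a budget. Third, for an adaptive eavesdropper with constrained states, we have not shown that Proposition 1 reaches $C_s^{\rm ad}$ in general.

## Appendix A: Proof of Lemma 1

Use (F1) with $\lambda=\gamma/4$, with $\gamma D$ an integer, and with the smallest square $n$ such that $nD\ge\ell$. Pad with zeros, and place the bits on the edges of the bipartite graph joining $v$ to each $\phi_i(v)$.

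By the Varshamov bound, there is a linear code of length $D$ and distance greater than $2\gamma D$ with at most $H_b(2\gamma)D+1$ checks. Let $\mathsf H$ list its syndromes at all $2n$ vertices. Since $H_b(2\gamma)D\ge2$, there are at most $3H_b(2\gamma)nD\le4H_b(2\gamma)\ell$ rows.

Decode the two sides alternately. Each vertex removes the local error pattern of weight at most $\gamma D$ matching its residual syndrome, if one exists. After a round, let $\mathcal S$ be the vertices on that side that still meet an error. Each met more than $\gamma D$ errors before the round. Thus $|\mathcal S|\le\gamma n/2$ after the first round.

Every vertex of the next such set $\mathcal S'$ has more than $\gamma D$ edges to $\mathcal S$. Applying (F1) to the centred indicator of $\mathcal S$ gives $|\mathcal S'|(\gamma/2)^2\le\lambda^2|\mathcal S|$, so $|\mathcal S'|\le|\mathcal S|/4$. If we maintain lists of the vertices with nonzero residual syndrome, that round visits at most $D|\mathcal S|$ vertices. The total time is $O(\ell)$. ∎

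## Appendix B: Proof of Lemma 2

Write $\Delta\triangleq n^{-1}\sum_v|g_v-\bar g|$, and first suppose all shifts are uniform. If $f$ lists the row averages of $g$, then $\mathbb Eg_v=(\Psi f)(v)$. Hence $n^{-1}\sum_v|\mathbb Eg_v-\bar g|\le\lambda$.

The rows contribute independently to $g_v$, and the contribution of row $u$ lies in $[0,\Psi_{vu}]$. Therefore
$$\operatorname{Var}(g_v)\le\sum_u\Psi_{vu}^2\le\lambda^2+1/n\le2\lambda^2,$$
which gives $\mathbb E\Delta\le3\lambda$.

Changing $\sigma_u$ changes $\Delta$ by at most $n^{-1}\sum_v\Psi_{vu}=1/n$. McDiarmid's inequality gives $\mathbb P[\Delta>4\lambda]\le e^{-2\lambda^2n}$. Overwriting at most $\lambda n$ shifts with fixed values adds at most $\lambda$. ∎

## Appendix C: Proof of Lemma 3

Put $\lambda\triangleq\xi^2/10$, $D\triangleq d_\lambda$, and $\kappa\triangleq D\log D$.

**A hashing fact.** Consider $2^{O(a)}$ distributions on strings of a common length $O(a)$, each with min-entropy at least $b'+\xi a/2$. For large $a$, there is a bijection of the strings whose first $b'$ output bits take every value with probability at least $(1-\xi/4)2^{-b'}$, under each distribution.

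To see this, choose the bijection uniformly. The probability of a given value is a sum sampled without replacement, with mean $2^{-b'}$ and terms at most $2^{-b'-\xi a/2}$. The Chernoff bound remains valid for such sums [30, Theorem 4]. It gives failure probability at most $\exp(-\xi^22^{\xi a/2}/32)$, and a union bound applies.

**Levels.** We use spoiling knowledge, as in [31]. For $\pi\in\Pi$, give $x$ the level $\min\{a,\lfloor\log(1/\pi(x))\rfloor\}$. Let $\pi^{(l)}$ be $\pi$ conditioned on level $l$, and let $\Pi_1$ be the family of all these distributions.

We have $H_\infty(\pi^{(l)})\ge l+\log\pi[\text{level}=l]$. Moreover, $\sum_x\pi(x)\max\{0,\log(2^{-a}/\pi(x))\}\le1$, so the expected level is at least $H(\pi)-2$. Averaging over the level gives
$$\mathbb E\,H_\infty(\pi^{(l)})\ge H(\pi)-2-\log(a+1)\ge H(\pi)-\xi a/2.\tag{8}$$

**Construction.** By the hashing fact, identify each block $B$ bijectively with a pair $(K,B')\in\mathbb Z_D^D\times\{0,1\}^{a-\kappa}$. We require every value of $K$ to have probability at least $2^{-\kappa-1}$ under each member of $\Pi_1$ with min-entropy at least $\xi a$.

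Let $\Pi_2$ contain all conditional laws of $B'$ given $K$, under members of $\Pi_1$. Apply the hashing fact, with $b'=b$, to all products of $D$ members of $\Pi_2$ having min-entropy at least $(\eta-3\xi)aD$. Let $h$ be the first $b$ bits of the resulting bijection. Neither table depends on $n$.

Arrange the input blocks $(K_j,B'_j)$ in an $n\times D$ table, and define
$$\sigma_u\triangleq\sum_{i\in\mathbb Z_D}\ \sum_{j\text{ in row }\phi_i(u)}K_{j,i}\pmod D.\tag{9}$$
Output symbol $v$ of $F$ is $h$ applied to the strings $B'_j$ in group $v$ under these shifts. Each $K_{j,i}$ occurs in exactly one shift.

**Proof of (a) and (b).** To sample a fibre, draw all $K_j$ uniformly and compute $\sigma$. Extend each prescribed output symbol with uniform bits, and invert the bijection defining $h$. This parametrizes every fibre bijectively and takes linear time.

Changing one block changes at most $D$ shifts. Each shift affects at most $D$ groups, and the change to $B'_j$ affects at most one further group. This proves (b).

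**Proof of (c).** We expose the input in three stages.

*Stage 1.* Reveal the level of each block. Let $g_ja$ be the min-entropy of block $j$ given its level. The $g_j$ are independent and lie in $[0,1]$. By (8) and Hoeffding's inequality, $\bar g\ge\eta-\xi$ except with probability $e^{-\xi^2n/2}$. Fix such levels. The blocks remain independent.

*Stage 2.* At least a fraction $\eta-2\xi\ge\xi$ of the blocks have $g_j\ge\xi$. Hence at least $\xi n$ rows contain such a block. Select one in each of these rows.

The law of a selected $K_j$ is an equal mixture of the uniform law and another law. Choose the components by independent fair coins, and call a row *live* if its coin selects the uniform law. At least $\xi n/4$ rows are live, except with probability $e^{-\xi n/8}$.

Let $f$ be the indicator of the live rows, with mean $\bar f\ge\xi/4$. By (F1),
$$|\{u:(\Psi f)(u)=0\}|\le\lambda^2n/\bar f\le\lambda n.$$
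Condition on the coins and on all $K_j$ except the selected ones in live rows. By (9), the shifts with $(\Psi f)(u)>0$ are independent and uniform, and the others are fixed. Lemma 2 gives $n^{-1}\sum_v|g_v-\bar g|\le\xi^2/2$, except with probability $e^{-2\lambda^2n}$. In that case all but $\xi n/2$ groups satisfy $g_v\ge\eta-2\xi$. Call these groups *balanced*.

*Stage 3.* Given the levels, the set of balanced groups depends only on $(K_j)_j$. Discard the coins, and condition on a value of $(K_j)_j$ with at most $\xi n/2$ unbalanced groups. The $B'_j$ are now independent, with laws in $\Pi_2$.

Each $B'_j$ has min-entropy at least $(g_j-\xi)a$. This is trivial if $g_j<\xi$. Otherwise, conditioning on $K_j$ costs at most $\kappa+1\le\xi a$ bits. Every balanced group therefore has min-entropy at least $(\eta-3\xi)aD$.

The output symbols are independent. By the choice of $h$, the law of each balanced output is a mixture that gives weight $1-\xi/4$ to the uniform law. Except with probability $e^{-\xi^2n/8}$, at most $\xi n/2$ of them use the other component. Condition on the component choices, on the values of these outputs, and on the unbalanced outputs. What remains is a $\xi$-fixing distribution.

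The four exceptional probabilities sum to at most $e^{-\mu n}$ for large $n$, where $\mu$ depends only on $\xi$. This proves (c). ∎

## Appendix D: Proof of Lemma 4

Let $\ell\triangleq k/k_0$. Draw the words $u(m)$, $m\in\{0,1\}^a$, independently from $p_U^{\otimes\ell}$. We show that each property holds with probability tending to one.

**Proof of (a).** Decode to the unique word whose empirical mutual information with the output, over the $\ell$ letters, is at least $k_0(I_Y-\epsilon/2)$. By Hoeffding's inequality and uniform continuity, the transmitted word fails this test with probability $2^{-\Omega(k)}$, uniformly in $q$. By counting types, an independent word passes with probability at most $k^{O(1)}2^{-k(I_Y-\epsilon/2)}$. Thus the error probability $e(q)$ has expectation $2^{-\Omega(k)}$ over the codebook.

For each state type $\hat q$ of length $k$, choose $q^*(\hat q)\in\mathcal Q$ maximizing the probability of its type class. Given the type, an i.i.d. sequence is uniform on that class. Hence
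$$\sup_{q\in\mathcal Q}e(q)\le\sum_{\hat q}e(q^*(\hat q)).$$
The sum has polynomially many terms, and Markov's inequality proves (a).

**Proof of (b).** Let $d_p(u)$ be the divergence of the law of $(S^{1:k_0},Z^{1:k_0})$ given $U=u$ from its unconditional law. Then $d_p(u)\le\log(1/p_U(u))$ and $\sum_up_U(u)d_p(u)\le k_0I_Z$.

Let $\hat p$ be the empirical distribution of all entries of the codebook. Comparison with the product output law gives
$$I(B;Z^{1:k}|S^{1:k})\le\ell\sum_u\hat p(u)d_p(u).$$
Since $\hat p\to p_U$ in probability, (b) follows uniformly in $p$.

**Proof of (c).** We use a doubly exponential covering bound, as in [11], for every transcript. Fix a small $\delta>0$. Let $P_0$ denote probabilities when the input word has law $p_U^{\otimes\ell}$. Define $\pi_\tau$ and $d(\tau)$ for this input, and put
$$\Lambda_\tau(u)\triangleq\frac{\pi_\tau(u)}{p_U^{\otimes\ell}(u)},\qquad \widetilde\Lambda_\tau(u)\triangleq\Lambda_\tau(u)\,\mathbf 1\{\log\Lambda_\tau(u)\le d(\tau)+\delta k\}.$$

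Under $\pi_\tau$, the variable $\log\Lambda_\tau$ has mean $d(\tau)$ and is a sum of $\ell$ independent terms. The terms are uniformly bounded, because one letter has finitely many possible posteriors. Hence $\widetilde\Lambda_\tau$ has mean $1-o(1)$ under $p_U^{\otimes\ell}$, uniformly in $\tau$.

If $d(\tau)\le a-2\delta k$, then $\widetilde\Lambda_\tau\le2^{a-\delta k}$. By the Chernoff bound,
$$2^{-a}\sum_m\widetilde\Lambda_\tau(u(m))\ge1-\delta\tag{10}$$
except with probability $\exp(-\Omega(2^{\delta k}))$. There are $2^{O(k\log k)}$ transcripts. With probability tending to one, (10) therefore holds for all those with $d(\tau)\le a-2\delta k$. Fix such a codebook, and let $P$ denote probabilities under the resulting code.

Take any strategy, with transcript $\tau$. Truncate it the first time $d$ exceeds $a-3\delta k$, and call the result $\tau'$. One observation changes $d$ by $O(1)$, so (10) applies to every possible $\tau'$. By Lemma 6,
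$$d(\tau')\le c_0k+c(\tau')+\delta k\tag{11}$$
with $P_0$-probability $1-o(1)$, uniformly over strategies.

We have $P(m,\tau')=2^{-a}P_0(\tau')\Lambda_{\tau'}(u(m))$. Multiply (10) by $P_0(\tau')$ and sum over the transcripts satisfying (11). With $P$-probability at least $1-\delta-o(1)$, both (11) and
$$\log\Lambda_{\tau'}(u(B))\le d(\tau')+\delta k$$
hold. Also, $P(\tau')\ge2^{-\delta k}P_0(\tau')$ except with $P$-probability $2^{-\delta k}$.

The information density $\imath\triangleq\log(P(\tau|B)/P(\tau))$ is always at most $a$. Suppose the three inequalities above hold. If the strategy was truncated, then $\imath\le a<d(\tau')+3\delta k$. Otherwise $\tau=\tau'$ and $\imath\le d(\tau')+2\delta k$. In both cases, (11) and $c\ge0$ give $\imath\le c_0k+c(\tau)+4\delta k$. Consequently, for large $k$,
$$I(B;\tau)=\mathbb E\,\imath\le c_0k+\mathbb E\,c(\tau)+4\delta k+2\delta a.$$
Since $a\le k\log|\mathcal X|$, a sufficiently small $\delta$ proves (c). ∎
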